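\documentclass[11pt,a4paper,oneside,centertags,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Bilinear embedding via a positive majorant]
{Bilinear embedding for real divergence-form operators with potentials
via a positive majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dimension-free bilinear embedding of
Dragi\v{c}evi\'c and Volberg for the operators
$-\operatorname{div}(A\nabla)+V$, with $A$ real and accretive (possibly
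nonsymmetric) and $V$ nonnegative. The estimate follows from the
Cauchy--Schwarz inequality, the weight being a power of one positive solution
of the parabolic equation. The proof covers all $p\in(1,\infty)$ and gives an
explicit constant, linear in $\max\{p,p/(p-1)\}$.
\end{abstract}

\maketitle

\section{Motivation}
\label{motivation}

A bilinear embedding controls the space-time integral of
$|\nabla P_tf|\,|\nabla P_tg|$, where $P_t$ is a semigroup, by
$\|f\|_p\|g\|_q$, where $1/p+1/q=1$. Inequalities of this kind underlie
estimates of the Ahlfors--Beurling operator \cite{PV} and dimension-free
estimates of Riesz transforms \cite{DV0,DV-Sch}. For real operators in
divergence form with nonnegative potentials the embedding is due to
Dragi\v{c}evi\'c and Volberg \cite{DV}.

Their proof composes the pair $(P_tf,P_tg)$ with a Bellman function that goes
back to Nazarov and Treil \cite{NT}. For $p\geq2$, and up to normalization,
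this function equals
\begin{equation}
\label{NT}
|\zeta|^p+|\eta|^q+\delta|\zeta|^2|\eta|^{2-q}
\qquad\text{where }\ |\zeta|^p\leq|\eta|^q,
\end{equation}
and is given by a second formula elsewhere. One needs convexity estimates in
both regions, taken from \cite{DV-Sch}; a mollification, because the function
is not $C^2$; and off-diagonal estimates, in order to integrate by parts.
Carbonaro and Dragi\v{c}evi\'c \cite{CD1,CD2,CD3} recast the argument as the
monotonicity of an integral functional and extended it to complex coefficients
and arbitrary open sets. These papers, as well as \cite{KS,MP}, again rest on
the Nazarov--Treil function or a generalization of it. The conical square
functions of Auscher, Hofmann and Martell \cite{AHM} offer another route, but
with constants that depend on the dimension.

The second region is needed because nothing prevents $|P_tf|^p$ from exceeding
$|P_tg|^q$. We remove it by building the weight not from $|P_tg|$ but from
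\[
h=P_t\big(\max\{|f|^{p-1},|g|\}\big).
\]
Jensen's inequality gives $|P_tf|^p\leq h^q$ throughout the half-space. After
that, the embedding follows from a single energy identity and two inequalities
for quadratic polynomials. There is no piecewise function to construct or to
mollify, and no spatial cut-off, off-diagonal estimate or approximation of the
coefficients.

Several ingredients are borrowed. The expression $|u|^2h^{2-q}$, which we
differentiate, is modelled on the last term of \eqref{NT}, and $|\eta|^{2-q}$
is the weight appearing in the convexity estimates of that function; see
\cite{DV-Sch,CD3}. Differentiating an integral along the flow is the scheme of
\cite{CD1,CD3}. Adding an auxiliary variable constrained by Jensen's inequality
is a familiar device of the Bellman technique \cite{NT}. Powers of a positive
solution serve as weights in Stein's treatment of the $g$-function \cite{S} and
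as test functions in Moser's energy estimates \cite{M}. Our contribution is the
choice of $h$ and the resulting proof, which to our knowledge is new. It uses
positivity, and we make no claim about the complex coefficients treated in
\cite{CD1,CD2,CD3}.

\section{Elliptic operators in divergence form}
\label{elliptic}

For $\xi,\eta\in\C^n$ put $\xi\cdot\eta=\sum_j\xi_j\eta_j$. Throughout, $A$ is
a real $n\times n$ matrix with entries in $L^\infty(\R^n)$ such that, for some
$\gamma>0$,
\begin{equation}
\label{elli}
\Re\big(A(x)\xi\cdot\bar\xi\,\big)\geq\gamma|\xi|^2,
\qquad x\in\R^n,\ \xi\in\C^n,
\end{equation}
and $0\leq V\in L^1_{\rm loc}(\R^n)$. The operator
$L=-\operatorname{div}(A\nabla)+V$ is the one associated with the form
\[
\fa(u,\varphi)=\int_{\R^n}\big(A\nabla u\cdot\nabla\bar\varphi
+Vu\bar\varphi\big)\,dx,
\qquad
\cD=\{u\in H^1(\R^n)\,;\ V|u|^2\in L^1\}.
\]
We use two textbook properties of the semigroup $P_t=e^{-tL}$, for which see
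\cite[Chapters 1 and 4, in particular Section 4.7]{O}.

\begin{enumerate}
\item[(P1)] If $f\in L^2$, then $u=P_tf$, as a function of $t$, belongs to
$C([0,\infty);L^2)\cap C^1((0,\infty);\cD)$, and
$\int\pd_tu\,\bar\varphi\,dx=-\fa(u,\varphi)$ for all $t>0$ and
$\varphi\in\cD$.
\item[(P2)] $P_t$ maps nonnegative functions to nonnegative functions, and
$\|P_tf\|_\infty\leq\|f\|_\infty$ for $f\in L^2\cap L^\infty$.
\end{enumerate}

Write $|\phi|_*^2=|\nabla\phi|^2+V|\phi|^2$, the gradient being taken in $x$.
The following is \cite[Theorem 1]{DV}, with an explicit constant.

\begin{thm}
\label{main}
Let $1<p<\infty$, $1/p+1/q=1$ and $p^*=\max\{p,q\}$. If $f,g:\R^n\to\C$ are
bounded, measurable and compactly supported, in particular if
$f,g\in C_c^\infty(\R^n)$, then
\[
\int_0^\infty\!\!\int_{\R^n}|P_tf|_*\,|P_tg|_*\,dx\,dt
\leq 4\max\{1,\gamma^{-1}\}\,(p^*-1)\,\|f\|_p\|g\|_q\,.
\]
\end{thm}

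The statement is unchanged when $(f,p)$ and $(g,q)$ are interchanged, so from
now on we assume $p\geq2$.

\section{The weight}
\label{weight}

Set $\sigma=2-q$. Then
\begin{equation}
\label{sigma}
0\leq\sigma<1,\qquad 1-\sigma=\frac1{p-1},\qquad \sigma(p-1)=p-2.
\end{equation}
We measure gradients by means of $A$. For each $x$ the formula
\[
\sk{X}{Y}_A=\tfrac12\Re\big(AX\cdot\bar Y+AY\cdot\bar X\big),
\qquad X,Y\in\C^n,
\]
defines a symmetric real-bilinear form. By \eqref{elli} it is a real inner
product on $\C^n$, whose norm satisfies $|X|_A^2\geq\gamma|X|^2$. Hence
\begin{equation}
\label{bracket}
[\phi]^2:=|\nabla\phi|_A^2+V|\phi|^2\geq\min\{1,\gamma\}\,|\phi|_*^2\,.
\end{equation}

Given a nonnegative $h_0\in L^2\cap L^\infty$ and $\e>0$, define
\begin{equation}
\label{w}
h=P_th_0,\qquad w=h+\e,\qquad w_0=h_0+\e.
\end{equation}
Our weights are $w^\sigma$ and $w^{-\sigma}$. The only role of $\e$ is to keep
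$w$ away from zero.

\subsection{Setup of the proof}

Below, $\int$ stands for integration over $\R^n$ and $\iint$ for integration
over $\R^n\times(0,\infty)$. We need one pointwise estimate and a pair of
integral ones.

\begin{prop}
\label{jensen}
If $f,h_0\in L^2$ and $|f|^{p-1}\leq h_0$, then for every $t>0$ we have
$|P_tf|^{p-1}\leq P_th_0$ almost everywhere.
\end{prop}

\begin{prop}
\label{energy}
Let $h,w,w_0$ be as in \eqref{w}. For any $f\in L^2\cap L^\infty$, the function
$u=P_tf$ satisfies
\begin{align}
\iint w^{-\sigma}[u]^2&\leq(p-1)\int w_0^{-\sigma}|f|^2,
\label{minus}\\
\iint w^{\sigma}[u]^2&\leq\int w_0^{\sigma}|f|^2
+4\sigma\iint w^{\sigma-2}|u|^2\,[h]^2.
\label{plus}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\|f\|_p=\|g\|_q=1$. Put $u=P_tf$, $v=P_tg$, and in
\eqref{w} choose
\[
h_0=\max\{|f|^{p-1},|g|\},\qquad\text{so that}\qquad\int h_0^q\leq2.
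\]
Since $w_0^{-\sigma}|g|^2\leq w_0^{-\sigma}h_0^2\leq h_0^q$, inequality
\eqref{minus}, applied to $g$ and to $h_0$, gives
\begin{equation}
\label{vh}
\iint w^{-\sigma}[v]^2\leq2(p-1)
\qquad\text{and}\qquad
\iint w^{-\sigma}[h]^2\leq2(p-1).
\end{equation}
By Proposition \ref{jensen} and \eqref{sigma} we have $|u|\leq w^{1-\sigma}$,
that is, $w^{\sigma-2}|u|^2\leq w^{-\sigma}$. Thus the last term of
\eqref{plus} is controlled by \eqref{vh}, and
\[
\iint w^\sigma[u]^2\leq\int w_0^\sigma|f|^2+8(p-2).
\]
As $\e\to0$, the integral on the right tends to
$\int h_0^\sigma|f|^2\leq\int h_0^q\leq2$, by dominated convergence and because
$|f|\leq h_0^{1-\sigma}$. Letting $\e\to0$ in the Cauchy--Schwarz inequality
\[
\Big(\iint[u]\,[v]\Big)^2\leq\iint w^\sigma[u]^2\cdot\iint w^{-\sigma}[v]^2,
\]
we see that its left-hand side is at most
$(8p-14)\cdot2(p-1)\leq16(p-1)^2$. The theorem now follows from
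\eqref{bracket}.
\end{proof}

The two propositions are established in Sections \ref{pointwise} and
\ref{parts}.

\section{Proof of Proposition \ref{jensen}}
\label{pointwise}

This is Jensen's inequality for sub-Markovian operators; we recall the
argument. By (P2), $P_t$ preserves real functions, and if a real
$\varphi\in L^2$ is bounded above by a constant $c\geq0$, then
$P_t\varphi\leq P_t\varphi^+\leq c$.

The function $z\mapsto|z|^{p-1}$ is convex on $\C$ and vanishes at the origin.
It is therefore the supremum of countably many functions
$z\mapsto\Re(\lambda z)-c$ with $\lambda\in\C$ and $c\geq0$. For each of them
$\Re(\lambda f)-h_0\leq c$, whence $\Re(\lambda P_tf)-c\leq P_th_0$ almost
everywhere. Take the supremum.
\qed

\section{Integration by parts: proof of Proposition \ref{energy}}
\label{parts}

Both estimates come from the same identity, used with $s=-\sigma$ and with
$s=\sigma$. Let $u,h,w$ be as in the proposition, and abbreviate
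\[
X=\nabla u,\qquad Y=\frac uw\,\nabla h.
\]

\begin{lema}
\label{identity}
For $s\in\R$, the function $E_s(t)=\int w^s|u|^2$ is continuous on $[0,\infty)$
and continuously differentiable on $(0,\infty)$, and
\[
-E_s'=\int w^s\Big\{H_s+\Big(2+s\,\frac hw\Big)V|u|^2\Big\},
\]
where $H_s=2|X|_A^2+4s\sk{X}{Y}_A+s(s-1)|Y|_A^2$.
\end{lema}

\begin{proof}
By (P2), the pair $(u,h)$ takes its values in a compact convex set
$K=\{z\in\C\,;\,|z|\leq M\}\times[0,M]$. The function
$\Phi(z,y)=(y+\e)^s|z|^2$ is smooth near $K$ and vanishes at the origin
together with its gradient. On $K$ its gradient is Lipschitz, and the remainder
in its first-order Taylor formula is bounded by a constant times the square of
the increment. Together with (P1), this gives the stated regularity of
$E_s=\int\Phi(u,h)$ and the formula
\[
E_s'=2\Re\int\pd_tu\;w^s\bar u+s\int\pd_th\;w^{s-1}|u|^2.
\]

Fix $t>0$. The functions $w^su$ and $w^{s-1}|u|^2$ are smooth functions of the
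bounded pair $(u,h)\in\cD\times\cD$, and their moduli are at most a constant
times $|u|$. By the chain rule in $H^1$ they belong to $\cD$, with
\[
\nabla(w^su)=w^s(X+sY),\qquad
\nabla(w^{s-1}|u|^2)=w^{s-1}\Re\big(u\,(2\bar X+(s-1)\bar Y)\big).
\]
So (P1) yields $-E_s'=2\Re\fa(u,w^su)+s\,\fa(h,w^{s-1}|u|^2)$. Since
$A\nabla h$ is real,
\begin{align*}
\Re\fa(u,w^su)
&=\int w^s\Big\{\Re\big(AX\cdot(\bar X+s\bar Y)\big)+V|u|^2\Big\},\\
\fa(h,w^{s-1}|u|^2)
&=\int w^s\Big\{\Re\big(AY\cdot(2\bar X+(s-1)\bar Y)\big)
+\frac hw\,V|u|^2\Big\}.
\end{align*}
Multiply the first line by $2$, the second by $s$, and add. The mixed terms
combine into $2s\Re(AX\cdot\bar Y+AY\cdot\bar X)=4s\sk{X}{Y}_A$, so no symmetry
of $A$ is required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Write $a=|X|_A$ and $b=|Y|_A$, so that $|\sk{X}{Y}_A|\leq ab$. From
$2\sqrt\sigma\leq1+\sigma$ we get
$4\sigma ab\leq(1+\sigma)\,2\sqrt\sigma\,ab\leq(1+\sigma)(a^2+\sigma b^2)$, and
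therefore
\[
H_{-\sigma}\geq2a^2-4\sigma ab+\sigma(1+\sigma)b^2\geq(1-\sigma)a^2.
\]
Similarly, $4\sigma ab\leq a^2+4\sigma^2b^2$ gives
\[
H_{\sigma}\geq2a^2-4\sigma ab-\sigma(1-\sigma)b^2
\geq a^2-\sigma(1+3\sigma)b^2\geq a^2-4\sigma b^2.
\]
Moreover $2\pm\sigma h/w\geq1$, because $0\leq h\leq w$, and
$b^2\leq w^{-2}|u|^2[h]^2$. Hence, by Lemma \ref{identity}, for all $t>0$,
\begin{align*}
(1-\sigma)\int w^{-\sigma}[u]^2&\leq-E_{-\sigma}',\\
\int w^{\sigma}[u]^2&\leq-E_\sigma'+4\sigma\int w^{\sigma-2}|u|^2[h]^2.
\end{align*}
Integrate over $t\in[1/T,T]$, discard the nonpositive terms
$-E_{\pm\sigma}(T)$, and let $T\to\infty$. Since
$E_{\pm\sigma}(1/T)\to\int w_0^{\pm\sigma}|f|^2$ and $1-\sigma=1/(p-1)$,
monotone convergence gives \eqref{minus} and \eqref{plus}.
\end{proof}

\end{document}
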